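\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}

\newcommand{\Si}{\Sigma}
\newcommand{\Om}{\Omega}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\na}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\vH}{\mathbf{H}}
\newcommand{\vX}{\mathbf{X}}
\newcommand{\vN}{\mathbf{N}}
\newcommand{\vD}{\mathbf{D}}
\newcommand{\hD}{\hat{\mathbf{D}}}
\newcommand{\cD}{\check{\mathbf{D}}}
\newcommand{\hna}{\hat{\nabla}}
\newcommand{\cna}{\check{\nabla}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\di}{\operatorname{div}}
\newcommand{\inn}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Positivity of quasi-local mass via a Dirac eigenvalue]
{Positivity of quasi-local mass via a boundary Dirac eigenvalue}
\author{Claude}
\date{Autonomous unpublished manuscript}

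\begin{abstract}
We give a short proof of Liu and Yau's theorem on the positivity of
quasi-local mass, including its rigidity statement. The proof estimates
one Dirac eigenvalue of the boundary sphere from below and from above.
It does not use Jang's equation, gluing, or a positive mass theorem.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

A quasi-local mass assigns to a closed spacelike surface $\Si$ in a
spacetime a number which is computed on $\Si$ and is meant to measure the
energy that $\Si$ encloses. The mass of Kijowski \cite{Ki} and of Liu and
Yau \cite{LY1}, a relative of the Brown--York mass \cite{BY}, compares the
length of the mean curvature vector $\vH$ of $\Si$ with the mean curvature
$H_0$ of an isometric copy of $\Si$ in $\bR^3$. Liu and Yau \cite{LY2}
proved that it is nonnegative and determined when it vanishes. Their proof
has four steps.
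\begin{enumerate}
\item Jang's equation is solved on the enclosed hypersurface. The solution
may blow up at apparent horizons.
\item The resulting metric is conformally deformed to zero scalar curvature.
\item Asymptotically flat ends are constructed from the parabolic equation
of Bartnik \cite{Ba} and Shi--Tam \cite{ST}, and are glued to the boundary.
\item A positive mass theorem is proved for the glued Lipschitz metric.
\end{enumerate}
Wang and Yau \cite{WY} dispensed with (2). The most recent proof known to
us is due to Chow \cite{Ch2} and covers spin manifolds of every dimension
$n\geq3$. It attaches a scalar flat exterior to regularized Jang graphs,
solves a Dirac equation, and passes to a limit.

In the proof given here, (1), (2) and (4) are absent. All that remains of
(3) is the scalar parabolic equation, with its monotonicity formula and a
bound from the maximum principle. We need no asymptotic expansion, ADM mass
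or weighted function space. On the enclosed hypersurface we solve only a
linear boundary value problem, and horizons play no role. We show that
$$
1\leq\la\leq\frac{\int_\Si H_0}{\int_\Si|\vH|},
$$
where $\la$ is the first Dirac eigenvalue of $\Si$ with weight $|\vH|/2$.

Section \ref{sec:statement} contains the definitions and the theorem.
Section \ref{sec:riemannian} reviews the Riemannian case and identifies the
ideas that we borrow. The proof occupies Section \ref{sec:proof}.

\section{Quasi-local mass and the positivity theorem}\label{sec:statement}

Let $N$ be a time oriented four dimensional spacetime, and let
$\Om\subset N$ be a compact connected spacelike hypersurface with smooth
boundary. Write $g$ for its metric, $R$ for its scalar curvature, $n$ for
its future unit normal, and $p(Y,Z)=\inn{\na^N_Yn}{Z}$ for its second
fundamental form. The mass and current densities are
$$
\mu=\tfrac12\left(R-|p|^2+(\tr p)^2\right),\qquad
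J=\di\left(p-(\tr p)g\right).
$$
On $\pa\Om$, let $\nu$ be the outward unit normal in $\Om$, let
$H=\di_{\pa\Om}\nu$, and let $P=\tr_{\pa\Om}p$. The mean curvature vector
of $\pa\Om$ in $N$ satisfies $\inn{\vH}{\vH}=H^2-P^2$.

Let $\Si$ be a component of $\pa\Om$ which is a sphere of Gaussian
curvature $K>0$, and on which $\vH$ is spacelike. The solution of Weyl's
problem \cite{Ni} gives an isometric embedding $\vX:\Si\to\bR^3$, unique up
to congruence, onto the boundary of a convex body $\Om_0$. Let $\vN$ be its
outward unit normal and $H_0$ its mean curvature. The quasi-local mass of
$\Si$ is
$$
E(\Si)=\frac1{8\pi G}\int_\Si\left(H_0-|\vH|\right).
$$

\begin{thm}[Liu--Yau {\cite[Theorem 1]{LY2}}]\label{thm:positive}
Suppose that $\mu\geq|J|$ on $\Om$ and that $H>|P|$ on $\pa\Om$. Then
$E(\Si)\geq0$ for every component $\Si$ of $\pa\Om$ which is a sphere of
positive Gaussian curvature.

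If $E(\Si)=0$ for one such component, then $\pa\Om=\Si$, and the Weyl
embedding $\Si\to\bR^3\subset\bR^{3,1}$ extends to an isometric embedding
of $(\Om,g)$ in $\bR^{3,1}$, as a graph over $\Om_0$ with second
fundamental form $p$. In particular, $N$ is flat along $\Om$.
\end{thm}

This formulation makes two conventions of \cite{LY2} explicit. First,
$H>|P|$ says that $\vH$ is spacelike and $H>0$. The sign of $H$ is used in
\cite[Sections 3 and 4.4]{LY2}, and without it the region between two
concentric spheres in $\bR^3$ would be a counterexample. Second, flatness
along $\Om$ means that the curvature endomorphism $R^N(Y,Z)$ vanishes for
$Y,Z$ tangent to $\Om$. This follows from the embedding by the equations of
Gauss and Codazzi. The other components of $R^N$ are not determined by
$(g,p)$. They also vanish on $\Om$ if $N$ satisfies the dominant energy
condition, since $\mu=0$ then forces the Ricci tensor to vanish there.

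\section{The Riemannian case and related work}\label{sec:riemannian}

For $p=0$ the hypotheses become $R\geq0$ and $H>0$, and Theorem
\ref{thm:positive} is due to Shi and Tam \cite{ST}. They consider the
parallel surfaces $\Si_r=\vX+r\vN$, with induced metrics $\si_r$. The
metric $u^2dr^2+\si_r$ is scalar flat when
\begin{equation}\label{eqn:flow}
H_0\,\pa_ru=u^2\Delta u+K(u-u^3),
\end{equation}
where $H_0$, $K$ and $\Delta$ belong to $\Si_r$. Starting from $u=H_0/H$,
they show that this metric is asymptotically flat and that
$\int_{\Si_r}H_0(1-u^{-1})$ decreases to a positive multiple of its ADM
mass. The sign of the limit comes from a positive mass theorem for the
manifold obtained by gluing in $\Om$.

Hijazi and Montiel \cite{HM} found a weaker inequality without leaving
$\Om$. Let $\cD$ be the Dirac operator of $\Si$. For a smooth function
$h>0$ on $\Si$, define $\la(h)\geq0$ by
\begin{equation}\label{eqn:lambda}
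\la(h)^2=\inf_{\chi\neq0}
\frac{\int_\Si h^{-1}|\cD\chi|^2}{\int_\Si h|\chi|^2},
\end{equation}
where $\chi$ ranges over the smooth spinors on $\Si$. They proved that
$\la(H/2)\geq1$. Taking for $\chi$ a constant spinor of $\bR^3$, they
deduced that $\int_\Si H\leq\int_\Si H_0^2/H$.

For general $p$, the inequality $\la(|\vH|/2)\geq1$ was proved by Hijazi,
Montiel and Raulot \cite{HMR} when there are no apparent horizons, and by
Chow \cite[Theorem 1.3]{Ch3} without that restriction. Both use Jang's
equation. In \cite{Ch1}, Chow works directly with the Dirac--Witten
operator and obtains rigidity under a pointwise lower bound on $|\vH|$.
In the other direction, Raulot \cite{Ra} bounded $\la(h)$ for constant $h$
from above in terms of $\int_\Si H_0$, using (\ref{eqn:flow}) and a
positive mass theorem.

Spinorial arguments without an exterior have also been proposed by Montiel
\cite{Mo} for $p=0$, and by Mondal and Yau \cite{MY1} on the Jang graph.
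The later paper \cite{MY2} explains that the direct spinorial method
produces a functional weighted by the length of the spinor, and gives a
compact proof of positivity for a class of initial data.

We borrow equation (\ref{eqn:flow}) and its monotone quantity from
\cite{Ba,ST}. The eigenvalue (\ref{eqn:lambda}), the completion of the
square in (\ref{eqn:square}) below, and the constant test spinor come from
\cite{HM}. We add two arguments that we have not found in the literature.
One removes the normal connection of $\Si$ from Witten's boundary term by a
complex gauge transformation, and handles the resulting weight by the
quaternionic structure (Section \ref{sec:lower}). This replaces Jang's
equation. The other shows that (\ref{eqn:flow}) preserves the inequality
$\la\geq1$ (Proposition \ref{thm:preserved}). This replaces the gluing and
the positive mass theorem. None of the results described in this section is
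assumed below.

\section{Proof of Theorem \ref{thm:positive}}\label{sec:proof}

\subsection{Outline of proof}\label{sec:outline}

The argument involves only $(\Om,g,p)$, so it applies to finite covers of
$\Om$. We may therefore assume that $\Om$ is oriented. Indeed, if $\Om$ is
not orientable, its orientation cover is connected and has two copies of
the sphere $\Si$ in its boundary, so the oriented case gives $E(\Si)>0$.

Put $h_0=H_0/2$. We shall prove the following two theorems.

\begin{thm}\label{thm:lower}
Under the hypotheses of Theorem \ref{thm:positive},
$\la(|\vH|/2)\geq1$.
\end{thm}

\begin{thm}\label{thm:upper}
Let $\Si\subset\bR^3$ be a closed convex surface with $K>0$, and let $h$ be
a smooth positive function on $\Si$ with $\la(h)\geq1$. Then
$\int_\Si h\leq\int_\Si h_0$, and equality holds only if $h=h_0$.
\end{thm}

Together they show that $E(\Si)\geq0$, and that $E(\Si)=0$ only if
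$|\vH|=H_0$. In that case the proof of Theorem \ref{thm:lower} supplies a
basis of parallel spinors on $\Om$, from which we construct the embedding
in Section \ref{sec:equality}.

Apart from the standard spin geometry in Section \ref{sec:spinors}, we
quote two general facts: the Fredholm alternative for a local boundary
condition, and the continuation principle for scalar parabolic equations.
Each is stated where it is used.

\subsection{Spinors on $\Om$ and on its boundary}\label{sec:spinors}

For the material of this subsection see \cite{LM} and
\cite[Section 2]{HMR}. An oriented three manifold is spin. Its spinor
bundle $S$ is Hermitian of rank two, and we write $\inn{\ }{\ }$ for the
real part of the Hermitian product. Clifford multiplication $Y\cdot$ is
skew-Hermitian and trace free, and we normalize it by
$$
Y\cdot Z\cdot\psi=-g(Y,Z)\psi+(Y\times Z)\cdot\psi.
$$
Since $\mathrm{Spin}(3)=\mathrm{Sp}(1)$, there is a parallel antilinear
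isometry $j:S\to S$ which commutes with Clifford multiplication by real
vectors. This is the quaternionic structure. Let $\na$ be the spin
connection and $\vD=\sum_{k=1}^3e_k\cdot\na_{e_k}$ the Dirac operator.

The restriction of $S$ to $\pa\Om$ is the spinor bundle of $\pa\Om$. Its
intrinsic connection and Dirac operator are
\begin{equation}\label{eqn:intrinsic}
\cna_Y\chi=\na_Y\chi-\tfrac12\nu\cdot(\na_Y\nu)\cdot\chi,\qquad
\cD\chi=\sum_{a=1}^2\nu\cdot e_a\cdot\cna_{e_a}\chi.
\end{equation}
It splits orthogonally into the line bundles $S_\pm$ on which
$i\nu\cdot=\pm1$, and we write $\chi=\chi_++\chi_-$ accordingly. The two
summands are interchanged by $\cD$, by $j$, and by Clifford multiplication
by vectors tangent to $\pa\Om$. The operator $\cD$ is formally self-adjoint
and commutes with $j$. The Lichnerowicz formulas on $\pa\Om$ and on $\Om$
are
\begin{gather}
\cD^2=\cna^*\cna+\tfrac12K,\label{eqn:lichtwo}\\
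\int_\Om\left(|\na\psi|^2-|\vD\psi|^2+\tfrac14R|\psi|^2\right)
=\int_{\pa\Om}\inn{\cD\psi-\tfrac12H\psi}{\psi}.\label{eqn:lichthree}
\end{gather}

The operator $h^{-1}\cD$ is elliptic and self-adjoint in
$L^2(\Si,h\,d\si)$. It anticommutes with $\nu\cdot$, so its spectrum is
symmetric. Hence the infimum in (\ref{eqn:lambda}) is attained by a smooth
spinor $\chi\neq0$ with
$$
\cD\chi=\la(h)\,h\chi.
$$

After reflecting $\vX$ if necessary, the bundle isometry
$Y+t\nu\mapsto d\vX(Y)+t\vN$ from $T\Om|_\Si$ to $\Si\times\bR^3$ preserves
orientation. As $\Si$ is simply connected, it lifts to a unitary
identification $S|_\Si=\Si\times\bC^2$. This respects Clifford
multiplication and the intrinsic operators $\cna$ and $\cD$. Formula
(\ref{eqn:intrinsic}), applied in $\bR^3$, gives
\begin{equation}\label{eqn:constant}
\cD\phi=h_0\phi\qquad\text{for every constant }\phi\in\bC^2.
\end{equation}

\subsection{The Dirac--Witten equation with local boundary condition}
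\label{sec:witten}

Regard $p$ as an endomorphism of $T\Om$. Following Witten \cite{Wi,PT}, set
$$
\hna_Y\psi=\na_Y\psi+\tfrac i2\,p(Y)\cdot\psi,\qquad
\hD=\sum_ke_k\cdot\hna_{e_k}=\vD-\tfrac i2\tr p.
$$
On $\pa\Om$, let $W$ be the tangential part of $p(\nu)$, and set
$$
B\chi=\cD\chi+\tfrac i2W\cdot\chi,\qquad h_\pm=\tfrac12(H\pm P)>0.
$$
We need Witten's identity in the following form.

\begin{lm}\label{thm:witten}
If $\psi$ is a smooth spinor on $\Om$ with $\hD\psi=0$, then
\begin{equation}\label{eqn:witten}
\int_\Om|\hna\psi|^2\leq\int_{\pa\Om}
\left(2\inn{B\psi_+}{\psi_-}-h_+|\psi_+|^2-h_-|\psi_-|^2\right).
\end{equation}
\end{lm}

\begin{proof}
Let $\tau=p-(\tr p)g$. Expanding the squares gives
\begin{align*}
|\hna\psi|^2-|\hD\psi|^2+\tfrac12\mu|\psi|^2
&=|\na\psi|^2-|\vD\psi|^2+\tfrac14R|\psi|^2\\
&\quad+\sum_k\inn{\na_{e_k}\psi}{i\tau(e_k)\cdot\psi}.
\end{align*}
The last sum, plus $\frac12\inn{iJ\cdot\psi}{\psi}$, is the divergence of
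the one-form $Y\mapsto\frac12\inn{i\tau(Y)\cdot\psi}{\psi}$. On $\pa\Om$ we
have $\tau(\nu)=W-P\nu$. So (\ref{eqn:lichthree}) and $\hD\psi=0$ give
$$
\int_\Om\left(|\hna\psi|^2+\tfrac12\inn{\mu\psi+iJ\cdot\psi}{\psi}\right)
=\int_{\pa\Om}\inn{B\psi-\tfrac12H\psi-\tfrac12P\,i\nu\cdot\psi}{\psi}.
$$
The second term on the left is nonnegative because $\mu\geq|J|$. The right
side equals that of (\ref{eqn:witten}), because $B$ is formally
self-adjoint and interchanges $S_+$ and $S_-$.
\end{proof}

The next lemma uses a boundary condition of the type employed in
\cite{GHHP,HM}.

\begin{lm}\label{thm:solve}
For each smooth section $\eta$ of $S_+$ over $\pa\Om$ there is a unique
smooth spinor $\psi$ on $\Om$ with $\hD\psi=0$ and $\psi_+=\eta$ on
$\pa\Om$.
\end{lm}

\begin{proof}
The symbol of $\cD$ interchanges $S_+$ and $S_-$, so $\psi_+=0$ is a local
elliptic boundary condition for $\hD$. For such a condition the problem is
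Fredholm, solutions with smooth data are smooth up to the boundary, and the
cokernel is the kernel of the adjoint problem, which has the same
regularity \cite[Sections 7 and 8]{BB}.

The boundary term in Green's formula is
$\int_{\pa\Om}\inn{\nu\cdot\psi}{\psi'}$, and $\nu\cdot$ preserves
$S_\pm$. Hence the adjoint boundary condition is $\psi'_-=0$. The formal
adjoint $\vD+\frac i2\tr p$ is the operator $\hD$ of the data $(g,-p)$,
which satisfy the same hypotheses as $(g,p)$. It therefore suffices to show
that a solution of $\hD\psi=0$ vanishes if either $\psi_+$ or $\psi_-$ is
identically zero on $\pa\Om$. In both cases (\ref{eqn:witten}) gives
$\hna\psi=0$ on $\Om$ and $\psi=0$ on $\pa\Om$. Since $\Om$ is connected,
$\psi=0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:lower}}\label{sec:lower}

Let $h=|\vH|/2$, so that $h^2=h_+h_-$. Since $\Si$ is a sphere, the Hodge
decomposition gives real functions $\zeta_1,\zeta_2$ on $\Si$ with
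$$
-\tfrac12W=\na\zeta_1+\nu\times\na\zeta_2.
$$
Put $\zeta=\zeta_1+i\zeta_2$. For $Y$ tangent to $\Si$ and $\chi_+\in S_+$
we have $(\nu\times Y)\cdot\chi_+=\nu\cdot Y\cdot\chi_+=iY\cdot\chi_+$.
Thus $\nu\cdot\na\zeta\cdot\chi_+=i\na\zeta\cdot\chi_+
=-\frac i2W\cdot\chi_+$, which means that
\begin{equation}\label{eqn:gauge}
B(e^\zeta\chi_+)=e^\zeta\,\cD\chi_+
\end{equation}
for every section $\chi_+$ of $S_+$ over $\Si$.

Now suppose that $\cD\chi=\la h\chi$ on $\Si$, with $\la$ real. By Lemma
\ref{thm:solve} there is a unique $\psi=\psi^\chi$ such that
$$
\hD\psi=0\text{ on }\Om,\qquad
\psi_+=e^\zeta\chi_+\text{ on }\Si,\qquad
\psi_+=0\text{ on }\pa\Om\setminus\Si.
$$
By (\ref{eqn:gauge}), $B\psi_+=\la he^\zeta\chi_-$ on $\Si$. Set
$$
I(\chi)=\int_\Om|\hna\psi|^2
+\int_{\pa\Om}h_-^{-1}|B\psi_+-h_-\psi_-|^2\geq0.
$$
Completing the square in (\ref{eqn:witten}), and using $h^2/h_-=h_+$, we get
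\begin{equation}\label{eqn:square}
\begin{split}
I(\chi)&\leq\int_{\pa\Om}\left(h_-^{-1}|B\psi_+|^2-h_+|\psi_+|^2\right)\\
&=\int_\Si h_+|e^\zeta|^2\left(\la^2|\chi_-|^2-|\chi_+|^2\right).
\end{split}
\end{equation}
The spinor $j\chi$ satisfies the same equation as $\chi$, and
$|(j\chi)_\pm|=|\chi_\mp|$. Adding the inequalities (\ref{eqn:square}) for
$\chi$ and for $j\chi$ gives
\begin{equation}\label{eqn:key}
0\leq I(\chi)+I(j\chi)\leq(\la^2-1)\int_\Si h_+|e^\zeta|^2|\chi|^2.
\end{equation}
Taking $\la=\la(h)$ and $\chi\neq0$, we conclude that $\la(h)\geq1$. \qed

\subsection{The eigenvalue on parallel surfaces}\label{sec:parallel}

In this subsection and the next, $\Si$ and $h$ are as in Theorem
\ref{thm:upper}, and $\Om$ is not involved. For $r\geq0$ we identify
$\Si_r=\vX+r\vN$ with $\Si$. The quantities $h_0$, $K$, $\Delta$, $\cD$,
$d\si$ and the second fundamental form $A$ now refer to $\Si_r$, and a dot
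denotes $\pa_r$. The principal radii $1/k_a$ grow at unit speed, so
\begin{equation}\label{eqn:variation}
\pa_r\,d\si=2h_0\,d\si,\qquad
\dot h_0=-\tfrac12|A|^2=K-2h_0^2,\qquad
\pa_r(h_0/K)=1.
\end{equation}

Spinors on $\Si_r$ are maps $\Si\to\bC^2$. By (\ref{eqn:intrinsic}), the
connection $\cna=d-\frac12\vN\cdot d\vN\cdot$ does not depend on $r$. The
principal directions, as vectors in $\bR^3$, do not depend on $r$ either,
while lengths in these directions grow at the relative rates $k_a$. In an
orthonormal principal frame of $\Si_r$ we therefore have
$\pa_r\cD=-\sum_ak_a\,\vN\cdot e_a\cdot\cna_{e_a}$, and so
\begin{equation}\label{eqn:Ddot}
|(\pa_r\cD)\chi|\leq|A|\,|\cna\chi|.
\end{equation}

The following lemma is the elementary part of \cite[Theorem 2.1]{ST}.

\begin{lm}\label{thm:exist}
Equation (\ref{eqn:flow}), with any smooth positive initial value, has a
smooth positive solution on $\Si\times[0,\infty)$, and
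$\sup_\Si|u-1|=O(r^{-1})$ as $r\to\infty$.
\end{lm}

\begin{proof}
We use the following standard consequence of the parabolic H\"older and
Schauder estimates; see \cite[Chapter V]{LSU} or \cite[Chapter 15]{Ta}.
On a closed manifold with a smooth family of metrics, consider
$\dot u=\alpha(x,r,u)\Delta u+\beta(x,r,u)$, where $\alpha>0$ and $\beta$
are smooth for $r\geq0$ and $u>0$. Each smooth positive initial value has a
smooth solution for a short time, and the solution can be continued as long
as its values stay in a compact subset of $(0,\infty)$.

By (\ref{eqn:flow}), the function $w=u^{-2}-1$ satisfies
$$
\dot w=\frac1{2h_0u}\di(u^3\na w)-\frac K{h_0}\,w,
$$
which we regard as a linear equation for $w$. By (\ref{eqn:variation}),
$K/h_0\geq1/(r+L)$, where $L$ is the maximum of $h_0/K$ at $r=0$. Choose
constants $-1<c_-\leq0\leq c_+$ with $c_-\leq w\leq c_+$ at $r=0$. Then
$c_+L/(r+L)$ is a supersolution and $c_-L/(r+L)$ is a subsolution, so
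$$
\frac{c_-L}{r+L}\leq u^{-2}-1\leq\frac{c_+L}{r+L}.
$$
This gives both the existence for all $r$ and the decay.
\end{proof}

Let $u$ be the solution with initial value $h_0/h$, and extend $h$ to all
$r\geq0$ by $h=h_0/u$. Equations (\ref{eqn:flow}) and
(\ref{eqn:variation}) give
\begin{equation}\label{eqn:hdot}
\dot h=-\tfrac12\Delta u+\tfrac12K(u+u^{-1})-2h_0^2u^{-1}.
\end{equation}
Let $\la_r$ be the number (\ref{eqn:lambda}) for the function $h$ on
$\Si_r$.

\begin{pro}\label{thm:preserved}
If $\la_0\geq1$, then $\la_r\geq1$ for all $r\geq0$.
\end{pro}

\begin{proof}
Since $K>0$, (\ref{eqn:lichtwo}) gives
$\int|\cna\chi|^2\leq\int|\cD\chi|^2$. Together with (\ref{eqn:Ddot}), this
shows that for $r,s$ in a bounded interval the quotients in
(\ref{eqn:lambda}) on $\Si_r$ and $\Si_s$ differ by a factor $1+O(|r-s|)$,
uniformly in $\chi$. So $\la_r$ is continuous in $r$.

Suppose that $\la_{r_1}<1$ for some $r_1$. Choose $\la\in(\la_{r_1},1)$ so
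close to $1$ that
\begin{equation}\label{eqn:close}
2(1-\la^2)h_0^2<K\qquad\text{on }\Si\times[0,r_1].
\end{equation}
Let $s\in(0,r_1)$ be the first value of $r$ at which $\la_r=\la$. Fix a
spinor $\chi\neq0$, independent of $r$, with $\cD\chi=\la h\chi$ on
$\Si_s$, and put
$$
Q(r)=\int_{\Si_r}\left(h^{-1}|\cD\chi|^2-\la^2h|\chi|^2\right).
$$
Then $Q(r)\geq0=Q(s)$ for $r\leq s$, so $\dot Q(s)\leq0$. We show that
$\dot Q(s)>0$.

The integrand of $Q$ vanishes pointwise at $r=s$, so the variation of
$d\si$ does not contribute. By (\ref{eqn:Ddot}) and the inequality
$2\la|A||\cna\chi||\chi|\leq2\la^2u|\cna\chi|^2+\frac1{2u}|A|^2|\chi|^2$,
\begin{equation}\label{eqn:Qdot}
\begin{split}
\dot Q(s)&=\int_{\Si_s}\left(2\la\inn{(\pa_r\cD)\chi}{\chi}
-2\la^2\dot h|\chi|^2\right)\\
&\geq-2\la^2\int_{\Si_s}\left(u|\cna\chi|^2+\dot h|\chi|^2\right)
-\int_{\Si_s}(2h_0^2-K)\frac{|\chi|^2}u.
\end{split}
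\end{equation}
On $\Si_s$ we have $\cD^2\chi=\la^2h^2\chi+\la\,\vN\cdot\na h\cdot\chi$,
and $\vN\cdot\na h\,\cdot$ is skew-Hermitian. Hence (\ref{eqn:lichtwo})
gives
$$
|\cna\chi|^2=\tfrac12\Delta|\chi|^2+\left(\la^2h^2-\tfrac12K\right)|\chi|^2.
$$
Multiply by $u$, integrate by parts, and use (\ref{eqn:hdot}) and
$uh^2=h_0^2/u$. The terms containing $\Delta u$ and $Ku$ cancel, leaving
$$
\int_{\Si_s}\left(u|\cna\chi|^2+\dot h|\chi|^2\right)
=\int_{\Si_s}\left(\tfrac12K+(\la^2-2)h_0^2\right)\frac{|\chi|^2}u.
$$
Substituting this in (\ref{eqn:Qdot}), we obtain
$$
\dot Q(s)\geq(1-\la^2)\int_{\Si_s}
\left(K-2(1-\la^2)h_0^2\right)\frac{|\chi|^2}u.
$$
The right side is positive by (\ref{eqn:close}), a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm:upper}}\label{sec:upper}

Let $m(r)=\int_{\Si_r}(h_0-h)$. From (\ref{eqn:variation}) and
(\ref{eqn:hdot}) we get
$$
\pa_r(h_0\,d\si)=K\,d\si,\qquad
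\pa_r(h\,d\si)=\tfrac12\left(K(u+u^{-1})-\Delta u\right)d\si.
$$
Thus $\int_{\Si_r}h_0=\int_{\Si_0}h_0+4\pi r$, and we recover the
monotonicity formula of Shi and Tam,
\begin{equation}\label{eqn:monotone}
\dot m(r)=-\frac12\int_{\Si_r}K\,\frac{(u-1)^2}u\leq0.
\end{equation}
By Proposition \ref{thm:preserved}, $\la_r\geq1$. Insert a constant unit
spinor in (\ref{eqn:lambda}). By (\ref{eqn:constant}), which holds on every
$\Si_r$, this gives
$$
0\leq\int_{\Si_r}\left(\frac{h_0^2}h-h\right)
=2m(r)+\int_{\Si_r}h_0\,\frac{(u-1)^2}u.
$$
The last integral is $O(r^{-1})$ by Lemma \ref{thm:exist}. Since $m$ is
nonincreasing, it follows that $m(r)\geq0$ for every $r$. In particular
$m(0)\geq0$. If $m(0)=0$, then $m$ vanishes identically, and
(\ref{eqn:monotone}) gives $u=1$, that is, $h=h_0$. \qed

\subsection{The case of equality}\label{sec:equality}

Suppose that $E(\Si)=0$, and again let $h=|\vH|/2$. By Theorems
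\ref{thm:lower} and \ref{thm:upper}, $h=h_0$. By (\ref{eqn:constant}), we
may take $\la=1$ and $\chi=\phi$ in (\ref{eqn:key}), for any constant
$\phi\in\bC^2$. Hence $I(\phi)=0$. This says that $\hna\psi^\phi=0$, that
$\psi^\phi=0$ on $\pa\Om\setminus\Si$, and that
\begin{equation}\label{eqn:boundary}
\psi^\phi=e^\zeta\left(\phi_++\frac h{h_-}\,\phi_-\right)
\qquad\text{on }\Si.
\end{equation}
A nonzero parallel spinor has no zeros, so $\pa\Om=\Si$.

It follows that $H^1(\Om;\bR)=0$. Otherwise $\Om$ would have a connected
double cover. Its boundary would consist of two copies of $\Si$, each of
mass zero, contrary to what we have just proved.

We construct the embedding from bilinear expressions in the parallel
spinors, as is customary for the positive mass theorem (compare \cite{BC}).
Identify $(x,t)\in\bR^{3,1}$ with the Hermitian endomorphism $t-ix\,\cdot$
of $\bC^2$. The Minkowski form $|x|^2-t^2$ is then $-\det$. Define
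$\Psi:\Om\times\bC^2\to S$ by $\Psi\phi=\psi^\phi$. It is a complex linear
isomorphism on each fiber, and $\na_Y\Psi=-\frac i2p(Y)\cdot\Psi$. Define a
function and a one-form on $\Om$, with values in $\bR^{3,1}$, by
$$
T=\Psi^*\Psi,\qquad\omega(Y)=-\Psi^*(iY\cdot)\Psi.
$$
Differentiation and the Clifford relations give
\begin{equation}\label{eqn:frame}
dT(Y)=\omega(p(Y)),\qquad(\na_Y\omega)(Z)=p(Y,Z)\,T.
\end{equation}

The endomorphism $T^{-1}dT(Y)=-\Psi^{-1}(ip(Y)\cdot)\Psi$ is trace free, so
$\det T$ is constant. After adding a real constant to $\zeta$ we may assume
that $\det T=1$. Then
$$
-\det\left(tT+\omega(Y)\right)=-\det(t-iY\cdot)=|Y|^2-t^2.
$$
Thus $\omega$ is isometric, and $T$ is a unit timelike normal to its image.
It is future directed because it is positive definite. By
(\ref{eqn:boundary}), the condition $\det T=1$ reads $|e^\zeta|^2h/h_-=1$
on $\Si$. If $Y$ is tangent to $\Si$, then $Y\cdot$ interchanges $S_+$ and
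$S_-$, so (\ref{eqn:boundary}) also gives
$$
\omega(Y)=-|e^\zeta|^2\frac h{h_-}\,i\,d\vX(Y)\cdot{}=(d\vX(Y),0).
$$

By (\ref{eqn:frame}), $\omega$ is closed, and hence exact. So
$\omega=d\Phi$ for a map $\Phi=(y,f):\Om\to\bR^3\times\bR$ with
$\Phi=(\vX,0)$ on $\Si$. This is an isometric immersion, and its second
fundamental form is $p$ by (\ref{eqn:frame}).

Finally, $|dy(Y)|^2=|Y|^2+df(Y)^2$, so the Jacobian of $y$ never vanishes
and has constant sign. The number of preimages under $y$ of a point of
$\bR^3\setminus\pa\Om_0$ is therefore the absolute value of the winding
number of $y|_\Si=\vX$ about that point. It is one inside $\Om_0$ and zero
outside. Since $y$ is open on the interior of $\Om$, no interior point is
mapped to $\pa\Om_0$. Hence $y$ is a diffeomorphism of $\Om$ onto $\Om_0$,
and $\Phi$ embeds $\Om$ as the graph of $f\circ y^{-1}$, a function which
vanishes on $\pa\Om_0$. This completes the proof of Theorem
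\ref{thm:positive}. \qed

\end{document}
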